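\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\avg}{avg}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sf}{\textup{(S$_f$)}}
\newcommand{\Sg}{\textup{(S$_g$)}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{The Optimal Sample Complexity of Stochastic Bilevel Optimization\\ with Second-Order Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many stochastic gradients and Hessians are needed to find an $\epsilon$-stationary point of a nonconvex bilevel problem whose lower level is strongly convex with condition number $\kappa$. The STABLE method of Chen, Sun, Xiao and Yin needs $\cO(\epsilon^{-4})$ samples for fixed $\kappa$. Later work placed the complexity between $\Omega(\kappa^4\epsilon^{-4})$ and $\widetilde\cO(\kappa^9\epsilon^{-4})$. We determine it up to absolute constants. In the setting of STABLE, where the sampled Hessians are Lipschitz, it is $\Theta(\kappa^4\epsilon^{-4}+\kappa^7\epsilon^{-3})$. Under bounded variance alone it is $\Theta(\kappa^7\epsilon^{-4})$. When both the sampled Hessians and the sampled upper-level gradients are Lipschitz, it is $\Theta(\kappa^7\epsilon^{-3})$. One single-loop, single-timescale method attains all three rates, with two samples per iteration and no matrix inversion. The lower bounds hold for all randomized algorithms, with uniformly bounded noise, in dimension $\cO(\log^2(\kappa/\epsilon))$.
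\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic bilevel problem
\begin{subequations}\label{prob}
\begin{align}
&\min_{x\in\cX}\ F(x):=\EE_\xi[f(x,y^*(x);\xi)] &&\text{(upper)}\\
&\ \text{s.t.}\quad y^*(x)=\argmin_{y\in\RR^{d_y}}\EE_\phi[g(x,y;\phi)] &&\text{(lower)}
\end{align}
\end{subequations}
with a closed convex set $\cX\subseteq\RR^{d_x}$ and a strongly convex lower level. Hyperparameter optimization and meta-learning are standard examples. When $\cX=\RR^{d_x}$, we call a random point $x$ \emph{$\epsilon$-stationary} if $\EE\|\nabla F(x)\|^2\le\epsilon^2$. Several papers, including \citet{stable}, write $\epsilon$ for our $\epsilon^2$; all rates below are converted.

\citet{stable} showed that their method STABLE solves \eqref{prob} with $\cO(\epsilon^{-4})$ samples, the order of SGD on single-level problems. The hidden constant is a large power of the condition number $\kappa$, and this power is what separates bilevel from single-level optimization. The usual accounting gives $\kappa^9$: the function $F$ has curvature $\kappa^3$, so one takes $\kappa^3\epsilon^{-2}$ steps, and each estimate of $\nabla F$ costs $\kappa^6\epsilon^{-2}$ samples. We show that this can be improved, and find exactly by how much (Table~\ref{tab}).

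\begin{table}[t]
\centering
\caption{Sample complexity with stochastic Hessians, for initial gap $\Delta=1$. Conditions \Sf\ and \Sg\ ask that the sampled gradients of $f$ and the sampled Hessians of $g$, respectively, be Lipschitz in mean square. The starred bound is for minimax problems. Sources are given in Section~\ref{sec:prior}.}\label{tab}
\medskip
\begin{tabular}{lccc}
\toprule
setting & earlier upper bound & earlier lower bound & \textbf{this paper}\\
\midrule
bounded variance & $\widetilde\cO(\kappa^9\epsilon^{-4})$ & $\Omega(\kappa^4\epsilon^{-4})$ & $\Theta(\kappa^7\epsilon^{-4})$\\
\Sg, as for STABLE & $\widetilde\cO(\kappa^9\epsilon^{-4})$ & $\Omega(\kappa^4\epsilon^{-4})$ & $\Theta(\kappa^4\epsilon^{-4}+\kappa^7\epsilon^{-3})$\\
\Sf\ and \Sg & $\cO(\mathrm{poly}(\kappa)\,\epsilon^{-3})$ & $\Omega(\kappa^{3/2}\epsilon^{-3})^*$ & $\Theta(\kappa^7\epsilon^{-3})$\\
\bottomrule
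\end{tabular}
\end{table}

\subsection{Prior art}\label{sec:prior}

\noindent\textbf{Second-order oracles.}
The first non-asymptotic rates are due to \citet{gw} and \citet{ttsa}. The order $\epsilon^{-4}$ was reached with two loops by \citet{stocbio} and with one loop by \citet{stable}. The best dependence on $\kappa$ known to us is $\widetilde\cO(\kappa^9\epsilon^{-4})$ \citep{stocbio,alset,amigo}; a recent fully single-loop analysis gives $\cO(\kappa^{14}\epsilon^{-4})$ \citep{ssaid}. When all sampled derivatives are Lipschitz, variance reduction gives the order $\epsilon^{-3}$ \citep{sustain,svrb,mrbo}. \citet{cjz} prove the lower bound $\Omega(\kappa^4\epsilon^{-4})$ and point out the gap to $\kappa^9$. For minimax problems with averaged smoothness, \citet{minimax} prove $\Omega(\kappa^{3/2}\epsilon^{-3})$.

\medskip\noindent\textbf{First-order oracles.}
Without Hessians the optimal order is $\epsilon^{-6}$ \citep{gu,pan}; see \citet{kkl} for an earlier bound under a different oracle. The work closest to ours is \citet{zhang}, who determine the first-order complexity up to logarithms, with leading term $\kappa^{11}\epsilon^{-6}$. They show that upper-level noise costs $\kappa^4\epsilon^{-4}$, and they use a recursive hierarchy of chains to realize curvature $\kappa^3$ up to logarithms. Their theorem does not cover Hessian oracles.

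\medskip\noindent\textbf{Techniques that we borrow.}
Our method tracks an auxiliary linear system, as in \citet{amigo} and \citet{soba}. It uses recursive momentum \citep{storm}, which STABLE applies to the Hessians, and Hessian-corrected gradient estimates \citep{hvp,tran}. Normalized steps with momentum were analyzed by \citet{nsgd} and used on the upper level by \citet{hao}. Our lower bounds build on the hidden chains of \citet{carmon} and \citet{arjevani}, on amplification through $y^*\approx\kappa x$ \citep{cjz}, and on placing part of a chain in the lower level through a bounded coupling \citep{kkl,pan,zhang}.

\subsection{Our contributions}

\noindent\textbf{C1)} We give a method based on PAth-length-Controlled Estimation (\textbf{PACE}) that attains the upper bounds of Table~\ref{tab} for every closed convex $\cX$. It limits the step length of every variable, and its analysis rests on a deterministic tracking lemma for such steps.

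\medskip\noindent\textbf{C2)} We prove matching lower bounds with no logarithmic loss. The hard function is a smooth decision tree whose length scale grows geometrically from the leaves to the root. The bounds $\Omega(\kappa^7\epsilon^{-4})$ and $\Omega(\kappa^7\epsilon^{-3})$ are new. The order $\Omega(\kappa^4\epsilon^{-4})$ is known. We derive it with bounded noise so that it meets the moment conditions of \citet{stable}.

\medskip\noindent\textbf{Trade-off and limitations.}
Optimality is with respect to $\kappa$, $\epsilon$ and the initial gap, with one common bound on the smoothness constants and noise levels. We do not claim optimality in each noise level separately. As in \citet{stable}, strong convexity is assumed of the mean of $g$, and our lower bounds of order $\kappa^7$ use sample functions that need not be convex. We do not treat strongly convex $F$.

\section{A Single-timescale Method with Bounded Steps}

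\subsection{Preliminaries}

Norms are Euclidean for vectors and operator norms for matrices and tensors. The letter $C$ denotes absolute constants that may change from line to line. Write $w=(x,y)$, $f(w)=\EE f(w;\xi)$ and $g(w)=\EE g(w;\phi)$. Let
\[
J(w):=\big[\nabla^2_{yx}g(w)\ \ \nabla^2_{yy}g(w)\big]
\]
be the Jacobian of $\nabla_yg$, and define $J(w;\phi)$ in the same way.

\medskip\noindent\textbf{Assumption 1 (Lipschitz continuity).}
\emph{The maps $\nabla f$ and $J$ are $1$-Lipschitz, $\|\nabla_yf\|\le1$, and $\|\nabla^2_{yx}g\|\le1$.}

\smallskip\noindent\textbf{Assumption 2 (lower-level strong convexity).}
\emph{$\kappa^{-1}I\preceq\nabla^2_{yy}g\preceq I$.}

\smallskip\noindent\textbf{Assumption 3 (stochastic derivatives).}
\emph{The estimates $\nabla f(w;\xi)$, $\nabla_yg(w;\phi)$ and $J(w;\phi)$ are unbiased, and each has mean squared error at most $1$.}

\smallskip\noindent\textbf{Assumption 4 (initialization).}
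\emph{$x^0\in\cX$, $F(x^0)-\inf_\cX F\le\Delta$, and $\|\nabla_yg(x^0,y^0)\|\le1$.}

\medskip
If these bounds hold with some $\ell$ in place of $1$, and the modulus of strong convexity is $\mu_g$, then dividing $f$ and $g$ by $\ell$ gives the form above with $\kappa=\ell/\mu_g$. We also consider two optional conditions:
\begin{align*}
\Sf\qquad&\EE\|\nabla f(w;\xi)-\nabla f(w';\xi)\|^2\le\|w-w'\|^2\quad\text{for all }w,w',\\
\Sg\qquad&\EE\|J(w;\phi)-J(w';\phi)\|^2\le\|w-w'\|^2\quad\text{for all }w,w'.
\end{align*}
After scaling, the hypotheses of \citet{stable} imply Assumptions 1--3 and \Sg, but not \Sf.

Define
\[
v(w):=[\nabla^2_{yy}g(w)]^{-1}\nabla_yf(w),\qquad
\overline\nabla_xf(w):=\nabla_xf(w)-\nabla^2_{yx}g(w)^\top v(w).
\]
Implicit differentiation gives $\nabla F(x)=\overline\nabla_xf(x,y^*(x))$. The vector $v(w)$ lies in the ball $\mathcal V:=\{v:\|v\|\le\kappa\}$.

\subsection{The method}

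PACE maintains $w^k=(x^k,y^k)$ and $v^k\in\mathcal V$. It also keeps estimates $h_f^k$ of $\nabla f(w^k)$, $h_J^k$ of $J(w^k)^\top v^k$, and $h_g^k$ of $\nabla_yg(w^k)$. Put $w_f^k=w^{k-1}$ if \Sf\ is assumed, and $w_f^k=w^k$ otherwise. Define $w_g^k$ from \Sg\ in the same way. With fresh samples $\xi^k,\phi^k$, the estimates are
\begin{subequations}\label{est}
\begin{align}
h_f^k&=(1-\tau_{f,k})\big(h_f^{k-1}-\nabla f(w_f^k;\xi^k)\big)+\nabla f(w^k;\xi^k),\\
h_J^k&=(1-\tau_{J,k})\big(h_J^{k-1}-J(w_g^k;\phi^k)^\top v^{k-1}\big)+J(w^k;\phi^k)^\top v^k,\\
h_g^k&=(1-\tau_{g,k})\big(h_g^{k-1}+J(w^k;\phi^k)(w^k-w^{k-1})\big)+\tau_{g,k}\nabla_yg(w^k;\phi^k),
\end{align}
\end{subequations}
where $\tau_{\bullet,k}=\max\{\tau_\bullet,1/(k+1)\}$. The variables $y$ and $v$ move by the bounded step
\[
\mathcal S_{\mathcal U,\gamma}(u,h)\in\argmin\{\ip{h,u'}:u'\in\mathcal U,\ \|u'-u\|\le\gamma\},\qquad \mathcal S_{\mathcal U,\gamma}(u,0):=u.
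\]
On the whole space this is $u-\gamma h/\|h\|$. On $\mathcal V$ it is a problem in the plane spanned by $u$ and $h$.

Let $\bar\epsilon=c_0\epsilon$, where $c_0\le1$ is a small absolute constant. Let $\beta$ be the largest number such that
\begin{equation}\label{beta}
\beta\le\frac{\bar\epsilon^2}{\kappa^6},\qquad
\beta\le\frac{\bar\epsilon^3}{\kappa^3}\ \text{ unless \Sf\ is assumed},\qquad
\beta\le\frac{\bar\epsilon^3}{\kappa^6}\ \text{ unless \Sg\ is assumed}.
\end{equation}
The other parameters of Algorithm~\ref{alg} are
\begin{equation}\label{params}
\begin{gathered}
\alpha=\frac{\beta}{2\kappa},\quad\gamma=8\kappa^2\beta,\quad\rho=16\kappa^3,\quad
\tau_f=\frac{\bar\epsilon^2}{\kappa^2},\quad\tau_J=\frac{\bar\epsilon^2}{\kappa^4},\quad\tau_g=\frac{\bar\epsilon^2}{\kappa^6},\\
K_0=\lceil50\kappa/\beta\rceil,\qquad K=2K_0+\lceil\Delta/(\alpha\bar\epsilon)\rceil.
\end{gathered}
\end{equation}
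We write $\avg$ for the average over $K_0\le k<K$, and $\mathcal P_\cX$ for the projection onto $\cX$.

\begin{algorithm}[t]
\caption{PACE for stochastic bilevel problems}\label{alg}
\begin{algorithmic}[1]
\State \textbf{initialize:} $w^{-1}=w^0$, $v^{-1}=v^0=0$, and $h_f^{-1},h_J^{-1},h_g^{-1}$ equal to zero
\For{$k=0,\dots,K-1$}
\State draw $\xi^k,\phi^k$, update \eqref{est}, and split $h_f^k-h_J^k=(d_x^k,d_y^k)$
\State $y^{k+1}=\mathcal S_{\RR^{d_y},\beta}(y^k,h_g^k)$ and $v^{k+1}=\mathcal S_{\mathcal V,\gamma}(v^k,-d_y^k)$
\State $G^k=\rho\big(x^k-\mathcal P_\cX(x^k-d_x^k/\rho)\big)$
\State $x^{k+1}=x^k$ if $k<K_0$, and $x^{k+1}=x^k-\min\{1/\rho,\alpha/\|G^k\|\}\,G^k$ otherwise
\EndFor
\State draw $\hat k$ uniformly from $\{K_0\le k<K:\|G^k\|\le2\avg\|G\|\}$ and \textbf{return} $(x^{\hat k},y^{\hat k})$
\end{algorithmic}
\end{algorithm}

\medskip\noindent\textbf{Remark.}
The ratios of $\alpha,\beta,\gamma$ do not depend on $\epsilon$, so the method has a single timescale. An iteration uses at most three gradients and three Hessian-vector products. The matrix inversion and eigenvalue truncation of STABLE are not needed.

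\subsection{Continuous-time intuition}

The following heuristic explains the rates and is not used in the proofs. Let $\|\dot x\|\le\alpha$ and $\dot y=-\beta\nabla_yg/\|\nabla_yg\|$. Then $V=g(x,y)-g(x,y^*(x))$ satisfies
\[
\dot V\le-\beta\|\nabla_yg\|+\alpha\|y-y^*(x)\|\le-(\beta-\kappa\alpha)\|\nabla_yg\|.
\]
So $y$ keeps up with $y^*(x)$ at speed $2\kappa\alpha$. Normalized descent on $F$ finds a gradient of size $\epsilon$ within path length $\Delta/\epsilon$. Hence $w$ travels a distance of order $\kappa\Delta/\epsilon$.

Along this path we need $\nabla f$, $J$ and $\nabla_yg$ to accuracies $\epsilon/\kappa$, $\epsilon/\kappa^2$ and $\epsilon/\kappa^3$. Maintaining accuracy $\delta$ by averaging costs $\delta^{-3}$ samples per unit length. The cost drops to $\delta^{-2}$ if increments can be sampled with noise proportional to their length. For $\nabla_yg$ this is always possible, because $J$ is its derivative. Thus $\nabla_yg$ costs $\kappa^7\Delta\epsilon^{-3}$, while averaging costs $\kappa^4\Delta\epsilon^{-4}$ for $\nabla f$ and $\kappa^7\Delta\epsilon^{-4}$ for $J$.

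\section{Convergence Analysis}

\noindent\textbf{Stationarity measure.}
We use the gradient mapping $\mathcal G(x):=\rho(x-\mathcal P_\cX(x-\nabla F(x)/\rho))$, which equals $\nabla F(x)$ when $\cX=\RR^{d_x}$. It also controls the Moreau-envelope measure of \citet{stable}. Indeed, the minimizer $\widehat x$ of $F+\frac\rho2\|\cdot-x\|^2$ over $\cX$ satisfies $\widehat x=\mathcal P_\cX(x-\nabla F(\widehat x)/\rho)$. Since $\nabla F$ is $\rho/2$-Lipschitz (Lemma~\ref{lem:lip}), it follows that $\rho\|\widehat x-x\|\le2\|\mathcal G(x)\|$.

\subsection{Main results}

The upper bound rests on two lemmas. Because all steps are bounded, the first does not depend on how well the iterates converge.

\begin{lemma}[Estimation errors]\label{lem:est}
Under Assumptions 1--3, for $\epsilon\le1$ and every $k\ge1/\beta$,
\[
\EE\|h_f^k-\nabla f(w^k)\|^2+\EE\|h_J^k-J(w^k)^\top v^k\|^2\le\frac{C\bar\epsilon^2}{\kappa^2},\qquad
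\EE\|h_g^k-\nabla_yg(w^k)\|^2\le\frac{C\bar\epsilon^2}{\kappa^6}.
\]
\end{lemma}

The second lemma is deterministic. We apply it to both $y$ and $v$.

\begin{lemma}[Tracking with bounded steps]\label{lem:track}
Let $\mathcal U$ be closed and convex, $u_0\in\mathcal U$ and $\gamma>0$. Let $q_0,\dots,q_n$ satisfy $\kappa^{-1}I\preceq\nabla^2q_k\preceq I$ and have global minimizers $u_k^*\in\mathcal U$. Suppose that $\|\nabla q_{k+1}-\nabla q_k\|\le\gamma/(2\kappa)$ on $\mathcal U$, and that $u_{k+1}=\mathcal S_{\mathcal U,\gamma}(u_k,\nabla q_k(u_k)+e_k)$ for arbitrary vectors $e_k$. If $13\kappa\|\nabla q_0(u_0)\|/\gamma\le n_0<n$, then
\[
\sum_{k=n_0}^{n-1}\|u_k-u_k^*\|^2\le1200\,\kappa^2\sum_{k=0}^{n-1}\big(\|e_k\|^2+\gamma^2\big).
\]
\end{lemma}

Assumptions 1--4, together with any subset of the two optional conditions, define a problem class. For each of the four classes put
\[
\Lambda:=\begin{cases}
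\kappa^7\epsilon^{-4}&\text{if \Sg\ is not assumed},\\
\kappa^4\epsilon^{-4}+\kappa^7\epsilon^{-3}&\text{if \Sg\ is assumed and \Sf\ is not},\\
\kappa^7\epsilon^{-3}&\text{if both are assumed}.
\end{cases}
\]

\begin{theorem}[Upper bound]\label{thm:up}
There are absolute constants $c_0,C>0$ with the following property. Let $\kappa\ge1$, $\Delta>0$ and $0<\epsilon\le1$, and let $\cX$ be closed and convex. On each of the four classes, Algorithm~\ref{alg} runs for $K\le C(\Delta+\epsilon)\Lambda$ iterations, and its output satisfies
\[
\EE\|\mathcal G(x^{\hat k})\|^2\le\epsilon^2,\qquad\EE\|y^{\hat k}-y^*(x^{\hat k})\|^2\le\epsilon^2/\kappa^4 .
\]
\end{theorem}

For the converse we allow a much stronger oracle. Let $(\xi^l,\phi^l)_{l\ge1}$ be independent samples. A \emph{query} is a pair $(w,l)$. Its answer consists of the values and all derivatives of $f(\cdot;\xi^l)$ and $g(\cdot;\phi^l)$ at $w$. An algorithm may be randomized and adaptive, may reuse samples, and may output any point. An iteration of PACE makes at most two queries.

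\begin{theorem}[Lower bound]\label{thm:low}
There is an absolute constant $c>0$ with the following property. Let $\kappa\ge3$ and $0<\epsilon\le c\min\{\Delta,1/\Delta\}$, and fix one of the four classes. For every algorithm that makes at most $c\Delta\Lambda$ queries, the class contains a problem with $\cX=\RR^{d_x}$ on which the output $x$ satisfies
\[
\PP\big(\|\nabla F(x)\|\ge2\epsilon\big)\ge3/4 .
\]
This problem has $d_x,d_y\le C\log^2(\kappa/\epsilon)$. The error bounds of Assumption 3, and the optional conditions of the class, hold for every sample.
\end{theorem}

In this range of $\epsilon$, the sample complexity of each class is therefore $\Theta(\Delta\Lambda)$. In the hard problems $f$ does not depend on $x$. Those for the classes with \Sg\ thus satisfy the samplewise and fourth-moment hypotheses of \citet{stable}, with matrix norms read as operator norms. So $\Theta(\Delta(\kappa^4\epsilon^{-4}+\kappa^7\epsilon^{-3}))$ is the sharp form of their nonconvex theorem.

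\section{Conclusions}

We have determined the sample complexity of \eqref{prob} with stochastic Hessians, and a single-timescale method attains it. Each source of noise has its own worst-case cost: $\kappa^4\epsilon^{-4}$ for upper-level gradients, $\kappa^7\epsilon^{-3}$ for lower-level gradients, and $\kappa^7\epsilon^{-4}$ for Hessians. Lipschitz samples remove the first and the third. It would be interesting to know the optimal rates when every sample of $g$ is convex in $y$, and when $F$ is strongly convex.

\clearpage
\appendix
\begin{center}\Large\bf Supplementary Material\end{center}

\section{Proof sketch}

For Theorem~\ref{thm:up}, Lemma~\ref{lem:est} bounds the estimation errors, and Lemma~\ref{lem:track} converts them into errors of $y^k$ and $v^k$. These bound the error of $d_x^k$ as an estimate of $\nabla F(x^k)$. A descent inequality finishes the proof.

For Theorem~\ref{thm:low}, Appendix~\ref{app:tree} builds a function $H$ whose gradient is large until the last of a sequence of hidden vectors is found. Finding it takes order $T/\delta^2$ queries, where $T$ is the number of leaves of a tree and $\delta$ is the signal-to-noise ratio. The function splits into bounded pieces, one for each length scale. Appendix~\ref{app:low} distributes the pieces between $f$ and $g$ in three ways, one for each source of noise. The splitting matters because the lower level can add a factor $\kappa$ to the curvature only for pieces of small height.

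\section{Auxiliary Lemma}

The following bounds are standard \citep{gw}.

\begin{lemma}\label{lem:lip}
Under Assumptions 1 and 2, $\overline\nabla_xf$ is $4\kappa^2$-Lipschitz and $\nabla F$ is $8\kappa^3$-Lipschitz.
\end{lemma}
\begin{proof}
The identity $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$ shows that $v(\cdot)$ is $(\kappa^2+\kappa)$-Lipschitz. Since $\|v(w)\|\le\kappa$, the Lipschitz constant of $\overline\nabla_xf$ is at most $1+\kappa+(\kappa^2+\kappa)\le4\kappa^2$. Finally, $\nabla y^*=-[\nabla_{yy}^2g]^{-1}\nabla^2_{yx}g$, so $x\mapsto(x,y^*(x))$ is $2\kappa$-Lipschitz.
\end{proof}

\section{Proof of Lemma \ref{lem:est}}

On every run, $\|w^k-w^{k-1}\|\le2\beta$, $\|v^k-v^{k-1}\|\le\gamma$ and $\|v^k\|\le\kappa$. Let $N_f(w)$, $N_J(w)$ and $N_g(w)$ be the deviations of $\nabla f(w;\xi^k)$, $J(w;\phi^k)$ and $\nabla_yg(w;\phi^k)$ from their means. By \eqref{est}, each of the three errors obeys a recursion
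\[
e_k=(1-\tau_k)(e_{k-1}+b_k+t_k)+\tau_ks_k,\qquad\tau_k=\max\{\tau,1/(k+1)\}.
\]
Here $b_k$ is determined by the past, and $s_k,t_k$ have mean zero given the past. We list these terms, with a bound $b$ on $\|b_k\|$ and bounds $s,t$ on the root mean squares of $s_k,t_k$.
\begin{itemize}
\item For $h_f$: $s_k=N_f(w^k)$, $t_k=N_f(w^k)-N_f(w_f^k)$ and $b_k=\nabla f(w^{k-1})-\nabla f(w_f^k)$. So $s=1$. We have $(t,b)=(2\beta,0)$ under \Sf, and $(t,b)=(0,2\beta)$ otherwise.
\item For $h_J$: $s_k=N_J(w^k)^\top v^k$, $b_k=(J(w^{k-1})-J(w_g^k))^\top v^{k-1}$ and
\[
t_k=N_J(w^k)^\top(v^k-v^{k-1})+(N_J(w^k)-N_J(w_g^k))^\top v^{k-1}.
\]
So $s=\kappa$. We have $(t,b)=(\gamma+2\kappa\beta,0)$ under \Sg, and $(t,b)=(\gamma,2\kappa\beta)$ otherwise.
\item For $h_g$: $s_k=N_g(w^k)$, $t_k=N_J(w^k)(w^k-w^{k-1})$ and
\[
b_k=\nabla_yg(w^{k-1})+J(w^k)(w^k-w^{k-1})-\nabla_yg(w^k).
\]
So $(s,t,b)=(1,2\beta,2\beta^2)$.
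\end{itemize}
In every case, \eqref{beta} and \eqref{params} give $t\le10s\tau$ and $b\le2s\tau^{3/2}$.

Let $\Pi_j=\prod_{i=j+1}^k(1-\tau_i)\le(1-\tau)^{k-j}$. Since $\tau_0=1$,
\[
e_k=\sum_{j=0}^k\Pi_j\big[(1-\tau_j)(b_j+t_j)+\tau_js_j\big].
\]
The weights $\tau_j\Pi_j$ sum to $1$. Each is at most $\tau_k$, because $\tau_j(1-\tau_{j+1})\le\tau_{j+1}$. Orthogonality of martingale differences now gives
\[
\EE\|e_k\|^2\le3\big(b^2/\tau^2+t^2/\tau+s^2\tau_k\big).
\]
For $k\ge1/\beta$ we have $\tau_k=\tau$, since $\beta\le\tau$. Hence $\EE\|e_k\|^2\le Cs^2\tau$, which is the claim. \qed

\section{Proof of Lemma \ref{lem:track}}

Put $r_k=\|u_k-u_k^*\|$ and $a_k=\sqrt{2\kappa(q_k(u_k)-q_k(u_k^*))}$, so that $r_k\le a_k\le\sqrt\kappa\,r_k$. Strong convexity gives $a_0\le\kappa\|\nabla q_0(u_0)\|$ and
\[
\ip{\nabla q_k(u_k),u_k-u_k^*}\ge\frac{a_k^2+r_k^2}{2\kappa}\ge\frac{a_kr_k}{\kappa}.
\]
If $r_k\ge\gamma$, compare $u_{k+1}$ with the feasible point $u_k+\gamma(u_k^*-u_k)/r_k$. If $r_k<\gamma$, compare it with $u_k$ and use $a_k\le\kappa\gamma$. In both cases
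\[
\ip{\nabla q_k(u_k),u_{k+1}-u_k}\le-\gamma a_k/\kappa+2\gamma\|e_k\|+\gamma^2 .
\]
By smoothness, $q_k(u_{k+1})-q_k(u_k)$ exceeds the left side by at most $\gamma^2/2$.

Next, $\|u_{k+1}^*-u_k^*\|\le\kappa\|\nabla q_{k+1}(u_k^*)\|\le\gamma/2$, so $r_{k+1}\le a_k+3\gamma/2$. The function $q_{k+1}-q_k$ is $\gamma/(2\kappa)$-Lipschitz on $\mathcal U$, and $q_k(u_{k+1}^*)\ge q_k(u_k^*)$. Therefore
\[
q_{k+1}(u_{k+1})-q_{k+1}(u_{k+1}^*)\le q_k(u_{k+1})-q_k(u_k^*)+\frac{\gamma}{2\kappa}\Big(a_k+\frac{3\gamma}2\Big).
\]
Combining these inequalities and multiplying by $2\kappa$ yields
\[
a_{k+1}^2\le a_k^2-\gamma a_k+\gamma\eta_k,\qquad\eta_k:=5\kappa(\|e_k\|+\gamma)\ge\gamma .
\]
If $a_k\ge2\eta_k$, then $a_{k+1}\le a_k$ and $a_{k+1}^3\le a_k^3-\gamma a_k^2/2$. If $a_k<2\eta_k$, then $a_k^2+\gamma\eta_k\le5\eta_k^2$, so $a_{k+1}^3\le(a_k^2+\gamma\eta_k)^{3/2}\le a_k^3+4\gamma\eta_k^2$. In both cases
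\[
a_{k+1}^3\le a_k^3-\tfrac\gamma2a_k^2+6\gamma\eta_k^2 .
\]

Let $S=6\gamma\sum_{j=0}^{n-1}\eta_j^2$ and $B_k=a_k^3+6\gamma\sum_{j=k}^{n-1}\eta_j^2$. Then $0\le B_{k+1}\le B_k-\gamma a_k^2/2$. We claim that $B_{n_0}\le2S$. Otherwise $B_k>2S$, and hence $a_k^3>B_k/2$, for every $k\le n_0$. Concavity of the cube root then gives
\[
B_{k+1}^{1/3}\le B_k^{1/3}-\frac{\gamma a_k^2}{6B_k^{2/3}}\le B_k^{1/3}-\frac\gamma{10}.
\]
So $B_{n_0}^{1/3}\le2^{1/3}a_0-n_0\gamma/10\le0$, a contradiction. We conclude that
\[
\sum_{k=n_0}^{n-1}r_k^2\le\sum_{k=n_0}^{n-1}a_k^2\le\frac{4S}{\gamma}=24\sum_{k=0}^{n-1}\eta_k^2 ,
\]
and $\eta_k^2\le50\kappa^2(\|e_k\|^2+\gamma^2)$. \qed

\section{Proof of Theorem \ref{thm:up}}

\noindent\textbf{Tracking.}
Let $K_1=\lceil1/\beta\rceil$. Then $K_0-K_1\ge39\kappa/\beta$ and $K-K_0\ge K/2$. We apply Lemma~\ref{lem:track} twice on each sample path, starting at iteration $K_1$, with $n_0=K_0-K_1$.

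For $y$, take $q_k=g(x^k,\cdot)$ and step length $\beta$. Consecutive gradients differ by at most $\alpha=\beta/(2\kappa)$. Since $x^{K_1}=x^0$, the initial gradient has norm at most $1+\beta K_1\le3$. The error is $h_g^k-\nabla_yg(w^k)$. By Lemmas~\ref{lem:est} and~\ref{lem:track},
\begin{equation}\label{yerr}
\EE\avg\|y^k-y^*(x^k)\|^2\le C\kappa^2(\bar\epsilon^2/\kappa^6+\beta^2)\le C\bar\epsilon^2/\kappa^4 .
\end{equation}

For $v$, take $q_k(v)=\frac12v^\top\nabla^2_{yy}g(w^k)v-\ip{\nabla_yf(w^k),v}$, whose minimizer is $v(w^k)\in\mathcal V$. On $\mathcal V$, consecutive gradients differ by at most $2\beta(\kappa+1)\le\gamma/(2\kappa)$. The initial gradient has norm at most $2\kappa$, and $26\kappa^2/\gamma\le n_0$. The error $-d_y^k-\nabla q_k(v^k)$ is bounded by the sum of the errors of $h_f^k$ and $h_J^k$. Hence
\[
\EE\avg\|v^k-v(w^k)\|^2\le C\kappa^2(\bar\epsilon^2/\kappa^2+\gamma^2)\le C\bar\epsilon^2 .
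\]

Put $\delta_k=\|d_x^k-\nabla F(x^k)\|$. By Lemma~\ref{lem:lip},
\[
\delta_k\le\|h_f^k-\nabla f(w^k)\|+\|h_J^k-J(w^k)^\top v^k\|+\|v^k-v(w^k)\|+4\kappa^2\|y^k-y^*(x^k)\|.
\]
It follows that $\EE\avg\delta_k^2\le C\bar\epsilon^2$.

\medskip\noindent\textbf{Descent.}
Let $k\ge K_0$. The point $x^{k+1}$ is a convex combination of two points of $\cX$. The projection inequality gives $\ip{d_x^k,G^k}\ge\|G^k\|^2$, so
\[
\ip{d_x^k,x^{k+1}-x^k}\le-\min\{\|G^k\|^2/\rho,\ \alpha\|G^k\|\}\le-\alpha\|G^k\|+\rho\alpha^2/4 .
\]
Since $\nabla F$ is $\rho/2$-Lipschitz, $F(x^{k+1})\le F(x^k)-\alpha\|G^k\|+\alpha\delta_k+\rho\alpha^2/2$. Summing and using $x^{K_0}=x^0$, we get on every run
\[
\avg\|G^k\|\le\frac{\Delta}{\alpha(K-K_0)}+\frac{\rho\alpha}2+\avg\delta_k\le5\bar\epsilon+\avg\delta_k .
\]

\noindent\textbf{Output.}
By Markov's inequality, $\hat k$ is drawn from at least half of the indices. Also $\|\mathcal G(x^k)-G^k\|\le\delta_k$. Thus
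\[
\EE\|\mathcal G(x^{\hat k})\|^2\le8\,\EE\big(\avg\|G^k\|\big)^2+4\,\EE\avg\delta_k^2\le C\bar\epsilon^2 .
\]
For the same reason, $\EE\|y^{\hat k}-y^*(x^{\hat k})\|^2$ is at most twice the bound \eqref{yerr}. A small enough $c_0$ gives both claims. Finally, $K\le C(\Delta+\epsilon)\kappa/(\epsilon\beta)\le C(\Delta+\epsilon)\Lambda$ by \eqref{beta}. \qed

\section{Auxiliary Lemmas for the Lower Bound}\label{app:tree}

The notation from here on is independent of the algorithm's. Fix three $C^\infty$ functions:
\begin{itemize}
\item $\Gamma:\RR\to[0,1]$ is nondecreasing, equals $0$ on $(-\infty,\frac12]$, and equals $1$ on $[\frac34,\infty)$.
\item $\Psi:\RR\to[0,1]$ is nondecreasing, equals $0$ on $(-\infty,\frac14]$ and $1$ on $[1,\infty)$, and has $\Psi'\ge1$ on $[\frac12,\frac34]$.
\item $\theta:[0,\infty)\to[0,2]$ has $\theta(r)=r$ on $[0,1]$, has $0\le\theta'\le1$, and is constant on $[2,\infty)$.
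\end{itemize}
On any Euclidean space, including $\RR$, put
\[
\sigma(u)=\theta(\|u\|)\,u/\|u\|,\qquad R(u)=\|u\|-\theta(\|u\|)\ge0 .
\]
On the unit ball, $\sigma(u)=u$ and $R(u)=0$. The first three derivatives of $\sigma$ and $R$ are bounded independently of the dimension. Set
\[
q=\tfrac43,\qquad\nu=\sqrt2/q=\sqrt{9/8},\qquad\ell_k=q^k,\qquad R_k(u)=\ell_kR(u/\ell_k).
\]
Note that $1<\nu^3<q$.

\medskip\noindent\textbf{The tree.}
Given integers $m\ge0$ and $n\ge1$, put $L=m+2n$ and $T=2^n$. The tree has its root at level $L$ and its \emph{leaves} at level $0$. A node $i$ at one of the levels $m+1,m+3,\dots,L-1$ is a \emph{switch}, with a left child $i^-$ and a right child $i^+$. Every other non-leaf is a \emph{relay}, with one child $i^-$. Children lie one level below their parent. Thus the root is a relay, there are $T$ leaves, and there are $M\le(L+1)T$ nodes. Let $V_k$ be the set of nodes at level $k$.

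Number the nodes $1,\dots,M$ recursively: a relay comes right after the subtree of its child, and a switch comes between its left and right subtrees. The root is node $M$.

\medskip\noindent\textbf{The function.}
The variable is $u=(u_0,\dots,u_L)$ with $u_k\in\RR^d$. All nodes of level $k$ share the block $u_k$. Node $i\in V_k$ has a \emph{key} $e_i\in\{\pm d^{-1/2}\}^d$, and we write
\[
t_i=\ip{e_i,\sigma(u_k/\ell_k)},\qquad A_i=\Gamma(t_i),\qquad p_i=2+t_i\in[0,4].
\]
Let $N_0=4$. Let $N_k=N_{k-1}+4\ell_k$ at relay levels, and $N_k=2N_{k-1}+5\ell_k$ at switch levels. For $i\in V_k$ define a value $H_i$ and a completion indicator $D_i$ by
\begin{equation}\label{rec}
\begin{aligned}
\text{leaf:}\quad&H_i=-p_i,&&D_i=A_i,\\
\text{relay:}\quad&H_i=H_{i^-}-\ell_kD_{i^-}p_i,&&D_i=A_i,\\
\text{switch:}\quad&H_i=(1-A_i)(H_{i^-}-\ell_kD_{i^-}p_i)\\
&\qquad\ +A_i(H_{i^+}-N_{k-1}-4\ell_k)-\ell_k\Psi(t_i),\quad&&D_i=A_iD_{i^+}.
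\end{aligned}
\end{equation}
In words, completing the subtree of $i^-$ creates a slope toward the key $e_i$. Following this slope completes a relay, or turns a switch to its right subtree. The hard function is
\[
H(u)=H_M(u)+\sum_{k=0}^LR_k(u_k).
\]
By induction, $-N_k\le H_i\le0$ for $i\in V_k$. For $k\ge m$, the interval $(j,k]$ contains at most $(k-\max\{j,m\}+1)/2$ switch levels. Unrolling the recursion for $N_k$ and using $q<\sqrt2$ therefore gives
\begin{equation}\label{height}
N_k\le C\nu_k\ell_k\quad\text{with }\nu_k:=\nu^{\max\{k-m,0\}},\qquad\text{and}\qquad N_L\le C_1\ell_mT,
\end{equation}
for an absolute constant $C_1\ge1$.

For a node $i$, let $\pi_i$ be the product over the switches $j$ strictly above $i$ of $A_j$ or $1-A_j$, according as $i$ lies in the right or left subtree of $j$. Then $\sum_{i\in V_k}\pi_i=1$. Let $H_i^\circ$ be the expression for $H_i$ in \eqref{rec} with $H_{i^\pm}$ replaced by $0$. Expanding the recursion gives
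\[
H_M=\sum_{k=0}^LP_k,\qquad P_k:=\sum_{i\in V_k}\pi_iH_i^\circ .
\]
For unit vectors $\zeta=(\zeta_i)_{i\in V_0}$, put $E_\zeta(u)=\sum_{i\in V_0}\pi_i(u)\zeta_i$. Then
\begin{equation}\label{P0}
P_0(u)=-2-\ip{E_e(u),\sigma(u_0)} .
\end{equation}
Since the root is a relay, $E_\zeta$ and $P_0,\dots,P_{L-1}$ do not depend on $u_L$.

\begin{lemma}[One scale per level]\label{lem:scale}
For $0\le j\le3$, we have $\|\nabla^jP_k\|\le C\nu_k\ell_k^{1-j}$ and $\|\nabla^jE_\zeta\|\le C\ell_m^{-j}$.
\end{lemma}
\begin{proof}
Let $\partial$ be the derivative along a fixed unit vector. By polarization it suffices to bound $\partial^j$. Put $S_j(k)=\sum_{i\in V_k}|\partial^j\pi_i|$. Then $S_0(k)=1$, and $S_j(L)=0$ for $j\ge1$. At a relay level, $S_j(k-1)=S_j(k)$. At a switch level, the Leibniz rule and $A_i+(1-A_i)=1$ give
\[
S_j(k-1)\le S_j(k)+C\sum_{l=1}^jS_{j-l}(k)\,\ell_k^{-l}.
\]
Induction on $j$, summing a geometric series at each step, yields $S_j(k)\le C\ell_{\max\{k,m\}}^{-j}$. This bounds $E_\zeta$.

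No child of a switch is a switch. So for $i\in V_k$, the function $H_i^\circ$ involves at most three of the $t$'s, all from levels $k,k-1,k-2$. Hence $|\partial^jH_i^\circ|\le CN_k\ell_k^{-j}$. The Leibniz rule and \eqref{height} now bound $P_k$.
\end{proof}

\begin{lemma}[Large gradient]\label{lem:grad}
If $t_M(u)\le1/2$, then $\|\nabla H(u)\|\ge1/4$.
\end{lemma}
\begin{proof}
We walk down from the root, maintaining two properties at the current node $i\in V_k$. First, $D_i(u)<1$. Second, with $u_{k+1},\dots,u_L$ frozen at their values,
\[
H_M=H_i-\omega D_i+\text{const}
\]
as a function of $u_0,\dots,u_k$, for some constant $\omega\ge0$. Both hold at the root. We move as follows:
\begin{itemize}
\item from a relay with $D_{i^-}<1$, to $i^-$;
\item from a switch with $t_i\le1/2$ and $D_{i^-}<1$, to $i^-$;
\item from a switch with $t_i\ge3/4$, to $i^+$.
\end{itemize}
By \eqref{rec} both properties persist. The new $\omega$ is $\ell_kp_i$ in the first two cases, and $\omega$ is unchanged in the third.

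At the node where the walk stops, $t_i<3/4$ and $\partial H_i/\partial t_i\le-\ell_k$. This is immediate for a leaf, and for a relay with $D_{i^-}=1$. For a switch,
\[
\frac{\partial H_i}{\partial t_i}=\Gamma'(t_i)\big[H_{i^+}-N_{k-1}-H_{i^-}-4\ell_k+\ell_kD_{i^-}p_i\big]-\ell_k(1-A_i)D_{i^-}-\ell_k\Psi'(t_i).
\]
All three terms are nonpositive. If $t_i\le1/2$, then $D_{i^-}=1$ and the second term is $-\ell_k$. Otherwise $1/2<t_i<3/4$, and the third term is at most $-\ell_k$.

The function $H_i-\omega D_i$ depends on $u_k$ only through $t_i$, and $D_i$ is nondecreasing in $t_i$. So, with $z=u_k/\ell_k$,
\[
\nabla_{u_k}H=\nabla R(z)-\mu\,\nabla\sigma(z)e_i\qquad\text{for some }\mu\ge1 .
\]
Let $r=\|z\|$. If $r\le1$, this vector has norm $\mu\ge1$. If $r>1$, let $\chi=\ip{e_i,z}/r$. Then $\chi<3/4$, because $t_i=\theta(r)\chi$ and $\theta(r)\ge1$. The radial component of the vector is $1-\theta'(r)-\mu\theta'(r)\chi$. It is at least $3/4$ if $r\ge2$ or $\chi\le-3/4$. In the remaining case, the tangential component has norm $\mu\theta(r)\sqrt{1-\chi^2}/r\ge\sqrt7/8>1/4$.
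\end{proof}

\noindent\textbf{The noise.}
Fix $0<\delta\le1/16$. A sample is $\zeta=(\zeta_i)_{i\in V_0}$ with $\zeta_i\in\{\pm d^{-1/2}\}^d$. Given the keys, all its coordinates are independent and $\EE\zeta_i=\delta e_i$. Hence $E_\zeta/\delta$ is an unbiased estimate of $E_e$. Let $\zeta^1,\zeta^2,\dots$ be independent samples, given the keys. The \emph{tree oracle} answers a query $(u,l)$ with the values and all derivatives at $u$ of $P_1,\dots,P_L$ and $E_{\zeta^l}$.

\begin{lemma}[Slow progress]\label{lem:info}
Let $n_0=\lfloor1/(256\delta^2)\rfloor$ and $d=\lceil512\log(4T\sqrt{n_0M})\rceil$. Draw the keys independently and uniformly. If a randomized algorithm makes at most $Tn_0$ queries to the tree oracle, then with probability at least $3/4$ all of them satisfy $t_M<1/4$.
\end{lemma}
\begin{proof}
For a leaf $i$, define the \emph{oracle truncated at $i$} by setting $A_j$ and $\Psi(t_j)$ to zero for all $j\ge i$. It agrees with the tree oracle at every point where $t_j<1/4$ for all $j\ge i$.

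The truncated oracle depends only on $e_1,\dots,e_{i-1}$ and on the vectors $\zeta_j^l$ for leaves $j\le i$. To see this, let $j>i$. If $j$ is not a leaf, then $p_j$ occurs only multiplied by $D_{j^-}$. This has the factor $A_{j-1}$, because $j-1$ is the last node in the subtree of $j^-$. If $j$ is a leaf, then $j-1$ is a switch with $j$ in its right subtree, so $\pi_j$ has the factor $A_{j-1}$. In both cases the term vanishes after truncation.

Let $i_1<\dots<i_T$ be the leaves. Consider a simulated run with $T$ phases of $n_0$ queries each, in which phase $r$ is answered by the oracle truncated at $i_r$. Let $\mathcal E_r$ be the event that some query of phase $r$ has $t_j\ge1/4$ for some $j\ge i_r$. Outside $\bigcup_r\mathcal E_r$, the simulated and true runs coincide, and all queries have $t_M<1/4$.

Fix $r$ and let $i=i_r$. The first $r$ phases read at most $n_0$ of the vectors $\zeta_i^l$. Given the keys and all other randomness, these vectors are i.i.d. We may therefore take them, in order of first use, from a list of length $n_0$. Let $\mathbb Q$ be the law under which this list is instead uniform and independent of everything else. Under $\mathbb Q$, the queries of phase $r$ are independent of $(e_j)_{j\ge i}$. Since $\|\sigma\|\le2$, Hoeffding's inequality gives
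\[
\mathbb Q(\mathcal E_r)\le n_0M\exp(-d/128).
\]
The likelihood ratio $d\PP/d\mathbb Q$ is a product of $dn_0$ factors, which under $\mathbb Q$ are independent and uniform on $\{1-\delta,1+\delta\}$. Its second moment is $(1+\delta^2)^{dn_0}\le\exp(d/256)$. By the Cauchy--Schwarz inequality,
\[
\PP(\mathcal E_r)\le\sqrt{n_0M}\,\exp(-d/512)\le1/(4T).
\]
A union bound over $r$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:low}}\label{app:low}

\subsection{The common template}

Put $a=24\epsilon/\kappa$. Each instance has a length scale $\lambda\le1$ and a lower variable $y=(u,z)$, where $u$ and $x$ both lie in $\RR^{(L+1)d}$. It starts at $w^0=0$ and has the form
\[
f=f(u,z),\qquad g(x,y)=\frac2\kappa\Big(\frac12\|y\|^2+W(y)\Big)-\ip{x,u}.
\]
The keys enter only through $P_1,\dots,P_L$ and $E_e$, evaluated at $u/\lambda$; we read $P_0$ as in \eqref{P0}. The dependence on $E_e$ is affine. The sample functions are obtained by replacing $E_e$ with $E_\zeta/\delta$. They are unbiased, and one query to them can be answered by one query to the tree oracle.

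The parameters are as follows, where $B\ge1$ is a large absolute constant. The constant $c$ of the theorem is chosen last, and we note that $\epsilon\le c$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
instance & $\lambda$ & $m$ & $\delta$ & order of $T/\delta^2$\\
\midrule
I & $Ba$ & $0$ & $Ba$ & $\Delta\kappa^4\epsilon^{-4}$\\
II & $Ba/\kappa$ & $0$ & $Ba/\kappa$ & $\Delta\kappa^7\epsilon^{-4}$\\
III & $1/\kappa$ & least with $\ell_m\ge\kappa$ & $Ba/\kappa^2$ & $\Delta\kappa^7\epsilon^{-3}$\\
\bottomrule
\end{tabular}
\end{center}
Here $T$ is the largest power of two with $C_1a\lambda\ell_mT\le\Delta$, which gives the last column. In all cases $a/\kappa\le\lambda\ell_m\le4/3$. Since $\epsilon/c\le\Delta\le c/\epsilon$, we have $2\le T\le(\kappa/\epsilon)^3$. So $L,d\le C\log(\kappa/\epsilon)$, which gives the stated dimension. Also $\nu_L=(9/8)^n\le T^{1/5}$, and therefore
\begin{equation}\label{small}
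a(L+1)\nu_L\le C(\epsilon/\kappa)^{2/5}\log(\kappa/\epsilon).
\end{equation}
The right side is as small as we wish when $c$ is small.

For each instance we will verify the noise conditions and the following three properties.
\begin{itemize}
\item[(P1)] $\|\nabla f\|\le1$ and $\|\nabla^2f\|\le1$.
\item[(P2)] $\|\nabla W(0)\|\le\lambda/2$, $\|\nabla^2W\|\le1/2$, $\|\nabla^3W\|\le\kappa/2$, and $W$ does not depend on $u_L$.
\item[(P3)] The minimizer $z(u)$ of $\frac12\|z\|^2+W(u,z)$ satisfies $f(u,z(u))=a\lambda H(u/\lambda)$.
\end{itemize}

We first show that these suffice. Since $\kappa\ge3$, (P1) and (P2) imply Assumptions 1 and 2. The lower solution satisfies $y^*+\nabla W(y^*)=\frac\kappa2(x,0)$. Hence
\[
\|u^*(0)\|\le\lambda,\qquad u_L^*(x)=\frac\kappa2x_L,\qquad
\nabla u^*(x)=\frac\kappa2\big[(I+\nabla^2W)^{-1}\big]_{uu}\succeq\frac\kappa3I .
\]
By (P3), $F(x)=a\lambda H(u^*(x)/\lambda)$. All the terms $R_k$ vanish at $u^*(0)/\lambda$, so $F(0)-\inf F\le a\lambda N_L\le\Delta$. Also $\|\nabla_yg(0)\|\le\lambda/\kappa$. Thus Assumption 4 holds.

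Because $t_M$ depends only on block $L$, Lemma~\ref{lem:grad} gives
\[
t_M\Big(\frac{\kappa x}{2\lambda}\Big)\le\frac12\quad\Longrightarrow\quad\|\nabla F(x)\|\ge\frac\kappa3\cdot\frac a4=2\epsilon .
\]
Take an algorithm that makes at most $T/(1024\delta^2)\le Tn_0-1$ queries and outputs $x$. Simulate it with the tree oracle, and append one query at $\kappa x/(2\lambda)$. By Lemma~\ref{lem:info}, $\|\nabla F(x)\|\ge2\epsilon$ with probability at least $3/4$. By averaging, the same holds for some fixed choice of keys.

\subsection{Instance I: noisy upper-level gradients}

There is no variable $z$. Take $W=0$ and $f=a\lambda H(u/\lambda)$. Then (P2) and (P3) are trivial. By Lemma~\ref{lem:scale},
\[
\|\nabla f\|\le Ca(L+1)\nu_L,\qquad\|\nabla^2f\|\le C\frac a\lambda\sum_k(\nu/q)^k\le\frac CB .
\]
With \eqref{small}, this gives (P1). The error of every sampled gradient is at most $Ca/\delta=C/B\le1$. The lower level is deterministic, so \Sg\ holds.

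\subsection{Instance II: noisy Hessians}

Here the fine scales of $H$ are placed in the lower level. Let $k_0\ge1$ be the least integer with $(q/\nu)^{k_0}\ge\kappa$. For small $c$ we have $T\ge\kappa^2$. Then $(q/\nu)^L=(128/81)^n\ge\sqrt T\ge\kappa$, so $k_0\le L$. Write $H=\sum_{k<k_0}Q_k+\bar Q$, where
\[
Q_k=P_k+\sum_{j\le k}(R_k-R_{k+1})(u_j),\qquad
\bar Q=\sum_{k\ge k_0}P_k+\sum_{j=0}^LR_{\max\{j,k_0\}}(u_j).
\]
The unbounded parts of $R_k$ and $R_{k+1}$ cancel, so $|R_k-R_{k+1}|\le2\ell_{k+1}$. Lemma~\ref{lem:scale} and $k+1\le C\nu^k$ give
\[
\|\nabla^jQ_k\|\le C\nu^k\ell_k^{1-j}\ \ (0\le j\le3),\qquad
\|\nabla\bar Q\|\le C(L+1)\nu_L,\qquad\|\nabla^2\bar Q\|\le C(\nu/q)^{k_0}\le C/\kappa .
\]
Let $z=(z_k)_{k<k_0}\in\RR^{k_0}$, $\lambda_k=\lambda\ell_k$ and $Z_k(u)=10\nu^ka\lambda Q_k(u/\lambda)$. Define
\[
f=a\lambda\bar Q(u/\lambda)+\frac1{10}\sum_{k<k_0}\nu^{-k}z_k,\qquad
W=-\sum_{k<k_0}\lambda_k\sigma(z_k/\lambda_k)Z_k(u).
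\]

(P1) Since $\sum_{k\ge0}\nu^{-2k}=9$, the linear part of $f$ has gradient of norm at most $3/10$. The gradient of the other part is small by \eqref{small}. Also $\|\nabla^2f\|\le Ca/(\lambda\kappa)=C/B$.

(P2) We have $\|\nabla^jZ_k\|\le Ca\nu^{2k}\lambda_k^{1-j}$. So the $j$th derivative of the $k$th term of $W$ has norm at most $Ca\nu^{2k}\lambda_k^{2-j}$. For $k<k_0$ we have $\nu^{2k}\le(q/\nu)^k<\kappa$. Summing geometric series gives
\[
\|\nabla^2W\|\le Ca\kappa\le C\epsilon,\qquad
\|\nabla^3W\|\le C\frac a\lambda\sum_k(\nu^2/q)^k\le\frac{C\kappa}B .
\]
At $u=0$ we have $Q_0=-2$ and $Q_k=0$ for $k\ge1$. Hence $\|\nabla W(0)\|=20a\lambda\le\lambda/2$. Since $k_0\le L$, $W$ does not depend on $u_L$.

(P3) We have $|Z_k|\le Ca\kappa\lambda_k<\lambda_k$. So at $z_k=Z_k(u)$, the map $\sigma$ is the identity near $z_k/\lambda_k$, and this point is stationary for $\frac12\|z\|^2+W(u,z)$. By strong convexity it is the minimizer. Substituting it into $f$ gives $a\lambda H(u/\lambda)$.

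Only $Z_0$ is sampled. By Lemma~\ref{lem:scale}, for $j=1,2$ and every sample,
\begin{equation}\label{noise2}
\|\nabla^j(g(\cdot;\zeta)-g)\|\le\frac{Ca\lambda^{2-j}}{\kappa\delta}\le\frac CB\le1 .
\end{equation}
So Assumption 3 holds. The upper level is deterministic, so \Sf\ holds.

\subsection{Instance III: noisy lower-level gradients}

Here the key of the current leaf is stored in a small, slowly varying shift of the lower solution. Let $z=(s,z_0)\in\RR^d\times\RR$. Let $0<b<1/4$ be a small absolute constant, chosen before $B$. Define
\begin{align*}
Z(u,s)&=-b\lambda\,\ip{\sigma(s/\lambda),\sigma(u_0/\lambda)},\\
W&=\underbrace{\tfrac12Z^2-\lambda\sigma(z_0/\lambda)Z}_{W_1}\ \underbrace{-\ \frac{2a\lambda}b\ip{\sigma(s),E_e(u/\lambda)}}_{W_2},\\
f&=a\lambda\,(H-P_0-2)(u/\lambda)+z_0/2 .
\end{align*}

(P1) By Lemma~\ref{lem:scale} and \eqref{small}, $\|\nabla f\|\le\frac12+Ca(L+1)\nu_L\le1$ and $\|\nabla^2f\|\le Ca/\lambda\le C\epsilon$.

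(P2) For $j\le3$ we have $\|\nabla^jW_1\|\le Cb\lambda^{2-j}$, and we choose $b$ so that $Cb\le1/4$. Since $\lambda\ell_m\ge1$, Lemma~\ref{lem:scale} gives $\|\nabla^jW_2\|\le Ca\lambda/b\le1/4$ for $j\le3$. As $\lambda=1/\kappa$, the required bounds on $\nabla^2W$ and $\nabla^3W$ follow. Also $\|\nabla W(0)\|=2a\lambda/b\le\lambda/2$, and $u_L$ does not occur in $W$.

(P3) Take $s=(2a\lambda/b)E_e(u/\lambda)$ and $z_0=Z(u,s)$. Then $\|s\|<\lambda$ and $|z_0|\le4b\lambda<\lambda$. Near this point,
\[
\tfrac12\|z\|^2+W=\tfrac12(z_0-Z)^2+\tfrac12\|s\|^2-\frac{2a\lambda}b\ip{s,E_e(u/\lambda)} .
\]
So the point is stationary, and hence it is the minimizer. There,
\[
z_0/2=-a\lambda\ip{E_e(u/\lambda),\sigma(u_0/\lambda)}=a\lambda\,(P_0(u/\lambda)+2),
\]
which gives (P3).

Only $W_2$ is sampled. For $j\le3$ and every sample,
\[
\|\nabla^jW_2(\cdot;\zeta)\|\le\frac{Ca\lambda}{b\delta}=\frac{C\kappa}{bB}\le\frac\kappa8 .
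\]
So the errors of the sampled gradient and Hessian of $g$ are at most $\frac2\kappa(\frac\kappa8+\frac14)\le1$. Moreover $\|\nabla^3g(\cdot;\zeta)\|\le\frac2\kappa(\frac\kappa4+\frac\kappa8)\le1$, so \Sg\ holds for every sample. The upper level is deterministic, so \Sf\ holds too.

\subsection{Completing the proof}

Instance II belongs to both classes that do not assume \Sg, and gives $\Omega(\Delta\kappa^7\epsilon^{-4})$. Instance III belongs to all four classes, and gives $\Omega(\Delta\kappa^7\epsilon^{-3})$. The class that assumes only \Sg\ contains Instances I and III, and the larger of their two bounds is at least half of the sum. \qed

\medskip\noindent\textbf{Remark.}
If only the gradient noise must be bounded, then the case $j=1$ of \eqref{noise2} allows $\delta=\lambda^2$ in Instance II. This gives $\Omega(\Delta\kappa^{11}\epsilon^{-6})$ for first-order oracles. For the parameters of Theorem~\ref{thm:low}, it removes the logarithmic loss from the corresponding lower bound of \citet{zhang}.

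\end{document}
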